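# A short proof that the boundary Dirichlet forms of a hyperbolic group are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu and Tokushige proved that two families of non-local Dirichlet forms on the boundary of a hyperbolic group of conformal dimension less than 2 are regular. One family comes from Ahlfors-regular metrics, the other from random walks with finite second moment. We deduce both cases directly from one elementary interpolation estimate, without comparing any two of the forms.

## 1. The theorem

Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$, finite symmetric generating set $S$ and word length $|\cdot|$. Let $Z=\partial\Gamma$ carry a visual metric $\rho$. Let $J_{AR}$ be the set of Ahlfors-regular metrics on $Z$ that are quasisymmetric to $\rho$.

**Metric forms.** For $d\in J_{AR}$, with dimension $q$ and Hausdorff measure $m$, put
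$$\mathcal E^d(u)=\iint\frac{(u(\xi)-u(\eta))^2}{d(\xi,\eta)^{2q}}\,dm(\xi)\,dm(\eta),\qquad u\in L^2(m).$$

**Random walk forms.** Let $M_k$ be the set of symmetric probability measures on $\Gamma$ with generating support and finite $k$-th moment. For $\mu\in M_1$, the $\mu$-random walk $(R_k)$ converges almost surely to a point $R_\infty\in Z$ [Ka]. Let $\nu_x$ be the law of $R_\infty$ when $R_0=x$, and let $\nu=\nu_o$. Put
$$\nabla_gf(x)=f(xg)-f(x),\qquad D_\mu(f)=\tfrac12\sum_g\mu(g)\|\nabla_gf\|_2^2,$$
$$Hu(x)=\int u\,d\nu_x,\qquad \mathcal E^\mu(u)=D_\mu(Hu),\qquad u\in L^2(\nu).$$
This is the definition in [MT, §1]. By Silverstein's formula [Si, Theorem 3.5], it agrees up to normalisation with the other description used there: the integral of $(u(\xi)-u(\eta))^2$ against the Naïm kernel and $\nu\otimes\nu$. We will not need that kernel.

The domain of each form consists of all $L^2$ functions on which it is finite. These domains are the spaces $B_2(d)$ and $B_2(\mu)$ of [MT]. They carry the *form norm* $(\mathcal E(u)+\|u\|_{L^2}^2)^{1/2}$. A Dirichlet form is *regular* if the continuous functions in its domain are dense in the domain and uniformly dense in $C(Z)$.

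**Theorem 1** (Mathieu–Tokushige [MT, Theorem 6.1]). *Suppose that the Ahlfors-regular conformal dimension of $Z$ is less than 2. Then, for every $d\in J_{AR}$ and every $\mu\in M_2$, the forms $\mathcal E^d$ and $\mathcal E^\mu$ are regular Dirichlet forms on $L^2(m)$ and $L^2(\nu)$ respectively.*

Throughout, fix $d_0\in J_{AR}$ of dimension $q_0<2$, with Hausdorff measure $m_0$. Let $\mathrm{Lip}$ be the space of $d_0$-Lipschitz functions, which is uniformly dense in $C(Z)$. We prove that $\mathrm{Lip}$ is a dense subspace of every one of the domains.

### Previous work

The only earlier proof I know of is that of [MT]. It constructs isomorphisms between all the domains and uses them to transfer a density theorem of Costea [Cos]. The isomorphisms have three sources:

- Between two metrics, they come from the hyperbolic fillings, $\ell_2$-cohomology and trace theorem of Bourdon–Pajot [BP].
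- Between two walks, they come from the Royden decomposition, the linear isoperimetric inequality and the identification of the Poisson boundary.
- Between a metric and a walk, they come from the Green visual metric of [BHM], which rests on Ancona's inequality.

### What is new

The proof below uses neither these isomorphisms nor any density theorem for Besov spaces. Given $u$, we form a function $f$ on $\Gamma$: either the harmonic extension of $u$ or its averages over balls. We then interpolate the values of $f$ on the sphere of radius $n$ by a partition of unity on $Z$. Because $q_0<2$, the squared oscillations of the interpolant, summed over *all* finer scales, are controlled by the energy of $f$ near that *one* sphere. This energy tends to zero. The estimate concerns oscillations, so it requires no information about harmonic measure and no bound on $q$.

Interpolation by partitions of unity is classical. Bonk–Saksman–Soto [BSS] and Soto [So, §3] use it on hyperbolic fillings, with similar tail estimates, to prove density of Lipschitz functions for smoothness below 1. That range corresponds to the metric case with $q<2$; see also [BBS]. Using a metric of small dimension to produce functions of finite energy is an idea found in [BP, BK, MT]. The comparison (5) below is from [PS], and we include its proof.

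Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, derives the results of [MT] on harmonic measures and reflected walks.

Constants in $\lesssim$ and $\asymp$ may depend on the group, the metrics, the step distributions and a fixed dilation factor $\lambda$. They never depend on points, scales or functions.

## 2. Balls indexed by the group

We record two standard facts. Normalise $\operatorname{diam}_\rho Z=1$ and write $\rho(\xi,\eta)\asymp\theta^{(\xi|\eta)}$, where $0<\theta<1$ and Gromov products are based at $o$. Balls are open $\rho$-balls unless stated otherwise, and $\lambda B$ is the concentric dilate of $B$. We call $|x|$ the *level* of $x$.

**Lemma 2.** *There are a map $p:\Gamma\to Z$ and a constant $K>1$ such that the balls $B_x=B(p(x),K\theta^{|x|})$ have the following properties.*

*(a) Any two points at distance at most $\theta^n$ lie in a common $B_x$ with $|x|=n$. In particular, the balls of each level cover $Z$, and $B_o=Z$.*

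*(b) If $x,y$ are adjacent, then $p(y)\in B_x$. If $x\to\xi\in Z$, then $p(x)\to\xi$.*

*(c) If $|x|=|y|$ and $\lambda B_x$ meets $\lambda B_y$, then $|x^{-1}y|\le C_\lambda$. In particular, the balls $\lambda B_x$ of each level have uniformly bounded overlap.*

*Proof.* Translate a bi-infinite geodesic so that it passes through $x$. Since triangles are thin, $x$ is within bounded distance of a ray from $o$ to one of its ends. Call that end $p(x)$. Then $(x|p(x))\ge|x|-C$. We now use the inequality $(a|c)\ge\min\{(a|b),(b|c)\}-\delta$ on $\Gamma\cup Z$; see [GH].

If $x$ is the vertex of level $n$ on a ray from $o$ to $\xi$, then $(p(x)|\xi)\ge n-C'$. If $x,y$ are adjacent, then $(p(x)|p(y))\ge|x|-C'$. If $x\to\xi$, then $(p(x)|\xi)\to\infty$. This gives (a) and (b) for large $K$.

In (c) we have $(p(x)|p(y))\ge|x|-O_\lambda(1)$, hence $(x|y)\ge|x|-O_\lambda(1)$. Now use $|x^{-1}y|=2|x|-2(x|y)$. ∎

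**Lemma 3.** *Let $d\in J_{AR}$ and put $V(\xi,r)=m(B(\xi,r))$. There is $\tau\in(0,1)$ such that, for $\xi\ne\eta$, $r>0$ and $n,k\ge0$,*
$$d(\xi,\eta)^q\asymp V(\xi,\rho(\xi,\eta)),\qquad V(\xi,2r)\lesssim V(\xi,r),\qquad V(\xi,\theta^{n+k})\lesssim\tau^kV(\xi,\theta^n).$$
*In particular, $m(\lambda B_x)\asymp m(B_x)\asymp V(\xi,\theta^{|x|})$ for $\xi\in\lambda B_x$.*

*Proof.* Quasisymmetry provides a homeomorphism $\alpha$ of $[0,\infty)$ with
$$d(\xi,\zeta)/d(\xi,\eta)\le\alpha\big(\rho(\xi,\zeta)/\rho(\xi,\eta)\big).$$
So $B(\xi,\lambda\rho(\xi,\eta))$ lies between the $d$-balls about $\xi$ of radii $d(\xi,\eta)/\alpha(1/\lambda)$ and $\alpha(\lambda)d(\xi,\eta)$. Ahlfors regularity gives $V(\xi,\lambda\rho(\xi,\eta))\asymp d(\xi,\eta)^q$ for each fixed $\lambda$.

The boundary is uniformly perfect [Coo]: for every $\xi$ and $0<r\le1$, some $\eta$ satisfies $cr\le\rho(\xi,\eta)\le r$. Doubling follows. Choosing such points at the scales $r$ and $tr$, with $t<1$, also gives $V(\xi,tr)\lesssim\alpha(t/c)^qV(\xi,r)$. Thus $V(\xi,tr)\le\frac12V(\xi,r)$ for some fixed $t$, and we iterate. ∎

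## 3. The interpolation estimate

For $v:Z\to\mathbb R$ and $f:\Gamma\to\mathbb R$, put
$$\operatorname{osc}_xv=\sup_{B_x}v-\inf_{B_x}v,\qquad \omega_f(y)=\max\{|f(z)-f(y)|:\ |z|=|y|,\ 3B_z\cap3B_y\ne\emptyset\}.$$

**Lemma 4.** *Every $v\in\mathrm{Lip}$ satisfies $\sum_x(\operatorname{osc}_xv)^2<\infty$. For every $f:\Gamma\to\mathbb R$ and $n\ge0$, there is $v_n\in\mathrm{Lip}$ such that*
$$|v_n-f(y)|\le\omega_f(y)\quad\text{on }B_y\text{ whenever }|y|=n,\tag{1}$$
$$\sum_{|x|\ge n}(\operatorname{osc}_xv_n)^2\lesssim\sum_{|y|=n}\omega_f(y)^2.\tag{2}$$

*Proof.* Put $\ell_x=m_0(B_x)^{1/q_0}$. Lemma 3, applied to $d_0$, gives a constant $c>0$ with
$$\operatorname{diam}_{d_0}B_x\lesssim\ell_x,\qquad \operatorname{dist}_{d_0}(B_x,Z\setminus2B_x)\ge c\,\ell_x.\tag{3}$$

Write $x\prec y$ if $|x|\ge|y|$ and $B_x$ meets $2B_y$. In that case $p(x)\in3B_y$ and $B_x\subset4B_y$. Fix $y$ and consider the $x\prec y$ of level $|y|+k$. Each has $m_0(B_x)\lesssim\tau^km_0(B_y)$ by Lemma 3. By bounded overlap, the sum of their measures is $\lesssim m_0(B_y)$. Since $2/q_0=1+\varepsilon$ with $\varepsilon>0$, we obtain
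$$\sum_{x\prec y}\ell_x^2=\sum_{x\prec y}m_0(B_x)^{1+\varepsilon}\lesssim\sum_{k\ge0}\tau^{k\varepsilon}m_0(B_y)^{1+\varepsilon}\lesssim\ell_y^2.\tag{4}$$
This is the only use of $q_0<2$. Taking $y=o$ and using (3) proves the first assertion.

Now define
$$\varphi_y=\Big(1-\frac{\operatorname{dist}_{d_0}(\cdot,B_y)}{c\,\ell_y}\Big)_+,\qquad \Phi=\sum_{|y|=n}\varphi_y,\qquad v_n=\frac1\Phi\sum_{|y|=n}f(y)\varphi_y.$$
By (3), $\varphi_y$ equals 1 on $B_y$, vanishes outside $2B_y$, and satisfies $\operatorname{osc}_x\varphi_y\lesssim\ell_x/\ell_y$. In particular $\Phi\ge1$ and $v_n\in\mathrm{Lip}$.

Fix $x$ with $|x|\ge n$, and let $I_x=\{y:|y|=n,\ x\prec y\}$. The balls $3B_y$ with $y\in I_x$ all contain $p(x)$, so $\#I_x\lesssim1$. Each value of $v_n$ on $B_x$ is a convex combination of the $f(z)$ with $z\in I_x$. Hence $|v_n-f(y)|\le\omega_f(y)$ on $B_x$ for every $y\in I_x$. The case $x=y$ is (1).

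For $\xi,\eta\in B_x$, the definition of $v_n$ gives
$$\Phi(\xi)\big(v_n(\xi)-v_n(\eta)\big)=\sum_{y\in I_x}\big(f(y)-v_n(\eta)\big)\big(\varphi_y(\xi)-\varphi_y(\eta)\big).$$
Therefore $(\operatorname{osc}_xv_n)^2\lesssim\sum_{y\in I_x}\omega_f(y)^2\ell_x^2/\ell_y^2$. Sum over $x$ and apply (4) to get (2). ∎

## 4. Proof of Theorem 1 for random walks

Let $\mu\in M_2$, and let $Qf(x)=\sum_g\mu(g)f(xg)$ be its Markov operator. The identity $\nu=\sum_x\mu^{*k}(x)\nu_x$ gives $\nu_x\le C_x\nu$. Since $\nu_x=x\nu$ and $\Gamma$ acts minimally on $Z$, the measure $\nu$ has full support. For $u\in L^2(\nu)$, the function $Hu$ is well defined and $QHu=Hu$. Moreover, $Hu(R_k)$ is the martingale of conditional expectations of $u(R_\infty)$, so it converges to $u(R_\infty)$ almost surely and in $L^2$.

**Lemma 5** (Dirichlet principle). *If $w\in L^2(\nu)$, $D_\mu(F)<\infty$ and $Q^kF\to Hw$ pointwise, then $\mathcal E^\mu(w)\le D_\mu(F)$.*

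*Proof.* The function $h=QF-F$ is in $\ell^2$ by Jensen's inequality. Summation by parts and the bound $D_\mu(h)\le2\|h\|_2^2$ give
$$D_\mu(QF)=D_\mu(F)-2\|h\|_2^2+D_\mu(h)\le D_\mu(F).$$
Iterate and apply Fatou's lemma. ∎

Taking $F=(0\vee Hu)\wedge1$ shows that $\mathcal E^\mu$ is Markovian. Convergence in $L^2(\nu)$ implies pointwise convergence of harmonic extensions. So $\mathcal E^\mu$ is lower semicontinuous by Fatou's lemma, and hence closed.

**Step 1: nearest-neighbour energy.** Put $D(f)=\sum_{s\in S}\|\nabla_sf\|_2^2$. The function $g\mapsto\|\nabla_gf\|_2$ is subadditive. Writing $g$ as a product of generators, and each generator as a product of elements of $\operatorname{supp}\mu$, gives
$$\|\nabla_gf\|_2\le|g|\,D(f)^{1/2},\qquad D_\mu(f)\asymp D(f).\tag{5}$$
The upper bound on $D_\mu$ uses the second moment.

Let $v\in\mathrm{Lip}$. Lemmas 2(b) and 4 give $D(v\circ p)<\infty$. Also $Q^k(v\circ p)\to Hv$ by Lemma 2(b) and bounded convergence. By (5) and Lemma 5, $v$ is in the domain of $\mathcal E^\mu$.

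**Step 2: approximation on $\Gamma$.** Let $D(f)<\infty$. By Lemma 2(c) and (5),
$$\sum_y\omega_f(y)^2\le\sum_{|g|\le C_3}\|\nabla_gf\|_2^2<\infty.$$
Take $v_n$ from Lemma 4 and set
$$F_n(x)=\begin{cases}f(x),&|x|<n,\\ v_n(p(x)),&|x|\ge n.\end{cases}$$
Consider the absolute increment of $f-F_n$ along an edge $\{x,y\}$.

- If both levels are below $n$, it is zero.
- If $|x|=n-1$ and $|y|=n$, it is at most $\omega_f(y)$, by (1).
- If both levels are at least $n$, it is at most $|f(x)-f(y)|+\operatorname{osc}_xv_n$, by Lemma 2(b).

Hence (2) gives
$$D(f-F_n)\lesssim\sum_{|x|\ge n}\sum_{s\in S}|\nabla_sf(x)|^2+\sum_{|y|=n}\omega_f(y)^2\longrightarrow0.\tag{6}$$

**Step 3: approximation on $Z$.** Let $\mathcal E^\mu(u)<\infty$, and apply Step 2 to $f=Hu$. The function $F_n$ is bounded and $F_n(R_k)\to v_n(R_\infty)$ almost surely. So $Q^k(f-F_n)\to H(u-v_n)$ as $k\to\infty$. By Lemma 5, (5) and (6),
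$$\mathcal E^\mu(u-v_n)\le D_\mu(f-F_n)\longrightarrow0.$$

It remains to control the $L^2$ norm. The walk is transient, so its Green function satisfies $G(o,x)\le G(x,x)=G(o,o)<\infty$. For $w\in L^2(\nu)$, orthogonality of the increments of $Hw(R_k)$ gives
$$\operatorname{Var}_\nu(w)=\sum_{x,g}G(o,x)\mu(g)|\nabla_gHw(x)|^2\le2G(o,o)\,\mathcal E^\mu(w).$$
Take $w=u-v_n$. It follows that the Lipschitz functions $v_n+\int(u-v_n)\,d\nu$ converge to $u$ in the form norm. ∎

## 5. Proof of Theorem 1 for metrics

Let $d\in J_{AR}$. The form $\mathcal E^d$ is Markovian by its definition, and closed by Fatou's lemma. For a ball $B$, let $w_B$ denote the $m$-average of $w$ over $B$, and put
$$\operatorname{Var}_Bw=\big((w-w_B)^2\big)_B=\frac1{2m(B)^2}\iint_{B\times B}(w(\xi)-w(\eta))^2\,dm\,dm.$$

**Step 1: the form is a sum of variances.** For each fixed $\lambda\ge1$,
$$\mathcal E^d(w)\asymp\sum_{x\in\Gamma}\operatorname{Var}_{\lambda B_x}w.\tag{7}$$
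To prove this we compare kernels. Suppose $\theta^{j+1}<\rho(\xi,\eta)\le\theta^j$. The balls $\lambda B_x$ containing both points have level at most $j+O(1)$. By Lemma 2, there are boundedly many at each level and at least one at level $j$. The geometric decay in Lemma 3 then gives
$$\sum_{x:\ \xi,\eta\in\lambda B_x}m(\lambda B_x)^{-2}\asymp V(\xi,\theta^j)^{-2}\asymp d(\xi,\eta)^{-2q},$$
which proves (7). Since $\operatorname{Var}_{B_x}v\le(\operatorname{osc}_xv)^2$, Lemma 4 shows that the domain contains $\mathrm{Lip}$.

**Step 2: approximation.** Let $\mathcal E^d(u)<\infty$. Put $f(y)=u_{B_y}$ and $a_y=\operatorname{Var}_{7B_y}u$. Then $\sum_ya_y<\infty$ by (7). For balls $B\subset B'$ of comparable measure,
$$\operatorname{Var}_Bu+(u_B-u_{B'})^2=\big((u-u_{B'})^2\big)_B\lesssim\operatorname{Var}_{B'}u.\tag{8}$$
Each ball $B_z$ in the definition of $\omega_f(y)$ lies in $7B_y$ and has comparable measure. Thus
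$$\operatorname{Var}_{B_y}u+\omega_f(y)^2\lesssim a_y.\tag{9}$$

Take $v_n$ from Lemma 4 and put $w=u-v_n$. At the fine scales, (2) and (9) give
$$\sum_{|x|>n}\operatorname{Var}_{B_x}w\le2\sum_{|x|>n}\big(\operatorname{Var}_{B_x}u+(\operatorname{osc}_xv_n)^2\big)\lesssim\sum_{|x|\ge n}a_x.$$
At the coarse scales, Lemmas 2 and 3 give the pointwise bound
$$\sum_{|x|\le n}\frac{\mathbf 1_{B_x}}{m(B_x)}\lesssim\frac1{V(\cdot,\theta^n)}\lesssim\sum_{|y|=n}\frac{\mathbf 1_{B_y}}{m(B_y)}.$$
Integrate it against $w^2\,dm$, and use (1) and (9):
$$\sum_{|x|\le n}(w^2)_{B_x}\lesssim\sum_{|y|=n}(w^2)_{B_y}\le2\sum_{|y|=n}\big(\operatorname{Var}_{B_y}u+\omega_f(y)^2\big)\lesssim\sum_{|y|=n}a_y.$$
The left side dominates $\sum_{|x|\le n}\operatorname{Var}_{B_x}w$, and its term $x=o$ is $\|w\|_{L^2(m)}^2/m(Z)$. By (7),
$$\mathcal E^d(u-v_n)+\|u-v_n\|_{L^2(m)}^2\lesssim\sum_{|x|\ge n}a_x\longrightarrow0.$$
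This completes the proof of Theorem 1. ∎

## 6. Two consequences

We keep the hypothesis of Theorem 1. In this section we also use Kesten's theorem [Ke]: since $\Gamma$ is non-amenable, the Markov operator of any $\mu\in M_1$ has norm less than 1 on $\ell^2$. Thus $G(x,\cdot)\in\ell^2$. By Cauchy–Schwarz and the first inequality in (5),
$$\sum_k\mathbb E_x|f(R_{k+1})-f(R_k)|=\sum_g\mu(g)\big\langle G(x,\cdot),|\nabla_gf|\big\rangle\lesssim D(f)^{1/2}\sum_g\mu(g)|g|.$$
So, when $D(f)<\infty$, the sequence $f(R_k)$ converges almost surely and in $L^1$. Its limit $f_\infty$ satisfies
$$\mathbb E_x|f_\infty|\le|f(x)|+C\,D(f)^{1/2}.\tag{10}$$

The first consequence is [MT, Theorem 9.4], proved there using heat kernel estimates and deviation inequalities.

**Corollary 6.** *The harmonic measure $\nu'$ of any $\mu'\in M_1$ has finite energy integral, and hence is smooth, for each form $\mathcal E$ in Theorem 1. That is,*
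$$\int|u|\,d\nu'\lesssim\big(\mathcal E(u)+\|u\|_{L^2}^2\big)^{1/2}$$
*for every continuous $u$ in the domain.*

*Proof.* Replacing $u$ by $|u|$, assume $u\ge0$. Let $f=Hu$ if $\mathcal E=\mathcal E^\mu$, and let $f(x)=u_{B_x}$ if $\mathcal E=\mathcal E^d$. In both cases $|f(o)|\lesssim\|u\|_{L^2}$ and $D(f)\lesssim\mathcal E(u)$. In the metric case the energy bound follows from (7) and (8), since $B_y\subset(1+\theta^{-1})B_x$ for adjacent $x,y$.

Also $f(x)\to u(\xi)$ as $x\to\xi$. For averages this follows from Lemma 2(b). For $Hu$ it is the weak convergence $\nu_x\to\delta_\xi$ [Ka, Lemma 2.2]. Now apply (10) to the $\mu'$-walk started at $o$. ∎

The second consequence is [MT, Theorems 8.1 and 8.3]. We use two general facts about regular Dirichlet forms [FOT, §§2.1, 6.2]. First, an approximating sequence of continuous functions for an element $f$ of the extended Dirichlet space has a subsequence converging quasi-everywhere to the quasi-continuous version $\tilde f$. Second, the trace form for a finite smooth measure $\nu$ assigns to $u\in L^2(\nu)$ the least energy of an $f$ in the extended space with $\tilde f=u$ $\nu$-almost everywhere.

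**Corollary 7.** *Let $\mu\in M_2$, let $\sigma$ be a finite measure on $\Gamma$ charging every point, and let $\mathcal F=\{f:D(f)<\infty\}$. Then $(D_\mu,\mathcal F\cap L^2(\sigma))$ is a regular Dirichlet form on $L^2(\Gamma\cup Z,\sigma)$ with extended space $\mathcal F$. Its trace on $Z$ with respect to $\nu$ is $\mathcal E^\mu$.*

*Proof.* The form is Markovian, and closed by Fatou's lemma. Let $\mathcal A$ consist of the functions that agree outside a finite set with $v\circ p$ for some $v\in\mathrm{Lip}$, extended by $v$ on $Z$. They are continuous and have finite energy. They are uniformly dense in $C(\Gamma\cup Z)$, because $F-F\circ p$ vanishes at infinity on $\Gamma$ for every continuous $F$.

For bounded $f\in\mathcal F$, the functions $F_n\in\mathcal A$ of (6) satisfy $|F_n|\le\sup|f|$. They therefore converge to $f$ pointwise, in energy and in $L^2(\sigma)$. By truncation, every $f\in\mathcal F$ is a limit of functions $f_j\in\mathcal A$, pointwise and in energy, and also in $L^2(\sigma)$ if $f\in L^2(\sigma)$. This proves regularity and, with Fatou's lemma, identifies the extended space.

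By (10), $\nu$ has finite energy integral, so it is smooth. A subsequence of $(f_j)$ thus converges $\nu$-almost everywhere to $\tilde f$. But (10) also gives $f_j(R_\infty)\to f_\infty$ in $L^1$. Hence $f_\infty=\tilde f(R_\infty)$ almost surely, from every starting point.

Consequently, if $\tilde f=u$ $\nu$-almost everywhere, then $Q^kf\to Hu$, and Lemma 5 gives $\mathcal E^\mu(u)\le D_\mu(f)$. Conversely, if $\mathcal E^\mu(u)<\infty$, then $f=Hu$ has $\tilde f=u$ by martingale convergence, and it attains equality. ∎

## References

[BBS] A. Björn, J. Björn, N. Shanmugalingam, *Extension and trace results for doubling metric measure spaces and their hyperbolic fillings*, arXiv:2008.00588.

[BHM] S. Blachère, P. Haïssinsky, P. Mathieu, *Harmonic measures versus quasiconformal measures for hyperbolic groups*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[BK] M. Bourdon, B. Kleiner, *Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces*, arXiv:1203.1233.

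[BP] M. Bourdon, H. Pajot, *Cohomologie $\ell_p$ et espaces de Besov*, J. Reine Angew. Math. 558 (2003).

[BSS] M. Bonk, E. Saksman, T. Soto, *Triebel–Lizorkin spaces on metric spaces via hyperbolic fillings*, Indiana Univ. Math. J. 67 (2018).

[Coo] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).

[Cos] Ş. Costea, *Besov capacity and Hausdorff measures in metric measure spaces*, Publ. Mat. 53 (2009).

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GH] É. Ghys, P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

[Ka] V. A. Kaimanovich, *The Poisson formula for groups with hyperbolic properties*, Ann. of Math. 152 (2000).

[Ke] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959).

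[MT] P. Mathieu, Y. Tokushige, *Besov spaces and random walks on a hyperbolic group: boundary traces and reflecting extensions of Dirichlet forms*, Ann. H. Lebesgue 7 (2024), 161–206; arXiv:1812.01816.

[PS] C. Pittet, L. Saloff-Coste, *On the stability of the behavior of random walks on groups*, J. Geom. Anal. 10 (2000).

[Si] M. L. Silverstein, *Classification of stable symmetric Markov chains*, Indiana Univ. Math. J. 24 (1974).

[So] T. Soto, *Besov spaces via hyperbolic fillings*, arXiv:1606.08082.
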